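\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}\newcommand{\BB}{\mathbb B}\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}\newcommand{\BG}{\mathbb G}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BT}{\mathbb T}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}\newcommand{\CT}{\mathcal T}\newcommand{\CW}{\mathcal W}
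\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ram}{\mathrm{Ram}}\newcommand{\Vol}{\mathrm{Vol}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Orb}{\mathrm{Orb}}\newcommand{\NT}{\mathrm{NT}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ab}{\mathrm{ab}}\newcommand{\sep}{\mathrm{sep}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rec}{\mathrm{rec}}\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\bsl}{\backslash}\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\pZ}{\varpi_\infty^{\BZ}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[A short proof of the Gross--Zagier--Zhang formula]{A short proof of the Gross--Zagier--Zhang formula over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

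\begin{abstract}
We give a new proof of Qiu's Gross--Zagier--Zhang formula over global function fields, for all levels and in all characteristics. It compares the height pairing of two CM divisors with one Fourier coefficient of a Rankin--Selberg kernel. No integral model is constructed at the bad places. Their contributions are removed using the fact that a N\'eron function is constant on a rigid analytic disc. The only intersection number that we need is the one found by Gross for canonical liftings.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Gross and Zagier \cite{GZ} expressed the height of a Heegner point as the central derivative of an $L$-function. Their formula was extended to Shimura curves by S.~Zhang \cite{Zha01}, and to arbitrary ramification by Yuan, S.~Zhang and W.~Zhang \cite{YZZ}. Over function fields, R\"uck and Tipp \cite{RT} treated a special case. Qiu \cite{Qiu} proved the general formula in every characteristic, and deduced the Birch and Swinnerton-Dyer conjecture for elliptic curves of analytic rank one.

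Qiu's proof is the only one known to us in this generality. It compares heights with Jacquet's relative trace formula for quadratic base change. Much of it consists of intersection theory on regular models and of matching orbital integrals. In this paper we prove the same formula without these steps.

\subsection{Main result}

\subsubsection{Modular curves}
Let $F$ be the function field of a smooth projective geometrically connected curve over $\BF_q$, with ring of adeles $\BA$. Let $\BB$ be a quaternion algebra over $\BA$ whose ramification set $\Ram$ is finite of odd cardinality. Fix $\infty\in\Ram$ and a uniformizer $\varpi_\infty$, and put $\BG=\BB^\times/\pZ$. Let $D/F$ be the quaternion algebra ramified at $\Ram-\{\infty\}$, and let $\cD$ be a maximal order. We identify $D$ with $\BB$ away from $\infty$. This gives a maximal order in each $\BB_v$, whose unit group we call $K_v$.

A \emph{level} is a product $U=\prod_vU_v$ of principal congruence subgroups $U_v\subset K_v$, with $U_v=K_v$ for almost all $v$ and $U_v\ne K_v$ for some $v\neq\infty$. Let $M_U/F$ be the smooth compactification of the moduli space of $\cD$-elliptic sheaves, up to shift of indices, with $U$-level structure at all places including $\infty$ \cite{Dr1,Dr2,LRS}. The group $\BG$ acts on $M=\varprojlim M_U$ on the right.

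The Hodge class of $M_U$ is the pullback of $\omega(2\cdot\text{cusps})$ from the curve without level at $\infty$. Its degree is written $\Vol(M_U)$. Let $J_U$ be the Jacobian of $M_U$. We map $M_U(F^\sep)$ to $J_U(F^\sep)_\BQ$ by subtracting from a point the multiple of degree one of the Hodge class on its geometric component.

\subsubsection{Abelian varieties and $L$-functions}
Let $A/F$ be a simple abelian variety with $\pi_A:=\varinjlim\Hom(J_U,A)_\BQ\ne0$. An element of $\pi_A$ is a map $\phi:M(F^\sep)\to A(F^\sep)_\BQ$, and $\BG$ acts by $(g\phi)(x)=\phi(xg)$. Using the principal polarization of $J_U$, define a pairing on $\pi_A\times\pi_{A^\vee}$ by
\begin{equation}\label{dual}
(\phi,\varphi)=\Vol(M_U)^{-1}\,\phi\circ\varphi^\vee\ \in\ \mathsf K:=\End(A)_\BQ .
\end{equation}
As in \cite{Qiu}, the formula is stated with $\mathsf K$ a number field. (Theorem \ref{complex} makes sense, and is proved, whether or not $\mathsf K$ is commutative.)

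Let $E/F$ be a separable quadratic field extension with quadratic character $\eta$, and fix an embedding $\BA_E\subset\BB$. Let $\Omega$ be a continuous character of $\Gal(E^\ab/E)$ with values in a finite extension $\mathsf K'$ of $\mathsf K$. We also view it as a Hecke character. Write $L(s,\pi_A,\Omega)$ for the $L$-function of the base change of $\pi_A$ to $E$, twisted by $\Omega$.

\subsubsection{Global and local periods}
Let $P_0\in M(F^\sep)$ be a CM point fixed by $E^\times$. It is defined over $E^\ab$; see \ref{CM}, where the conventions of class field theory are also fixed. For $\phi\in\pi_A$ put
\[
P_\Omega(\phi)=\fint_{\Gal(E^\ab/E)}\phi(P_0)^\tau\otimes_{\mathsf K}\Omega(\tau)\,d\tau ,
\]
where $\fint$ denotes the average. Let $\pair{\ ,\ }^{\mathsf K'}_\NT$ be the $\mathsf K'$-linear extension of the $\mathsf K$-bilinear pairing whose trace is the N\'eron--Tate pairing of $A$ over $F$. The local periods are
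\[
\alpha_v(\phi_v,\varphi_v)=\int_{E_v^\times/F_v^\times}(t\phi_v,\varphi_v)\,\Omega_v(t)\,dt,\qquad
\alpha_v^\sharp=\frac{L(1,\eta_v)L(1,\pi_v,\ad)}{\zeta_v(2)L(1/2,\pi_v,\Omega_v)}\,\alpha_v .
\]
Here $\pi=\pi_A$. The value of $\alpha_v^\sharp$ on normalized unramified data is $1$ \cite{Wal}, and we put $\alpha_\pi=\bigotimes_v\alpha_v^\sharp$. If $\Omega|_{\BA^\times}$ is not inverse to the central character of $\pi$, then $\alpha_\pi=0$ by definition.

\begin{thm}[Qiu]\label{main}
For all $\phi\in\pi_A$ and $\varphi\in\pi_{A^\vee}$, we have in $\mathsf K'\otimes_\BQ\BC$
\[
\pair{P_\Omega(\phi),P_{\Omega^{-1}}(\varphi)}_\NT^{\mathsf K'}
=\frac{\zeta_F(2)\,L'(1/2,\pi_A,\Omega)}{4L(1,\eta)^2L(1,\pi_A,\ad)}\;\alpha_{\pi_A}(\phi,\varphi).
\]
\end{thm}

\begin{rmk}
In \cite{Qiu} a normal subgroup $U_\infty$ is kept fixed, and $P_0$ is a point of $M/U_\infty$. A lift of such a point to $M$ is fixed by $E^\times$ for an embedding which agrees with the given one away from $\infty$, and modulo $U_\infty$ at $\infty$. Changing the embedding in this way affects neither side. So Theorem \ref{main} contains that formulation.
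\end{rmk}

\subsection{Rankin--Selberg strategy}
By multiplicity one, it suffices to test the formula on one function $f$ on $\BB^\times$. To $f$ we attach two CM divisors and a Rankin--Selberg kernel. After applying a suitable Hecke operator $T$, we obtain a height $H(T)$ and a first Fourier coefficient $\CO_T(s)$. We prove
\begin{equation}\label{key}
H(T)=\CO_T'(0)
\end{equation}
by showing that both sides equal the same finite sum over the good inert places. Four observations keep the argument short.
\begin{enumerate}
\item At a bad split place, one of the two divisors is a sum of differences of points that lie on a common disc. So the local height is zero.
\item At a bad nonsplit place $v$, constancy on discs shows that the N\'eron function is a smooth function on the adelic quotient of the nearby quaternion algebra. The local height is a toric period of this function. The operator $T$ kills it, by the theorem of Tunnell and Saito. This one argument covers the supersingular places, the ramified places of $\BB$, and $\infty$.
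\item The section defining the kernel can be chosen so that the bad places contribute nothing to $\CO'_T(0)$.
\item A local identity, proved directly, gives the $\pi$-part of $\CO'_T(0)$ in terms of $\alpha_\pi(f)$.
\end{enumerate}

Compared with \cite{Qiu}, we need no desingularized models, vertical divisors or quasi-canonical liftings. We need no smooth matching or arithmetic smooth matching, and no fundamental lemma for the Hecke algebra at inert places. There is no truncation or continuous spectrum, and neither characteristic $2$ nor dihedral $\pi$ needs separate analysis. Compared with the method of \cite{YZZ}, we need no generating series, hence neither its modularity nor the arithmetic theta lifting.

No result proved in \cite{Qiu} is used. The geometric results that we quote are stated in \ref{curves}, \ref{unifsec}, \ref{neron} and \ref{goodsec}; they are also inputs of \cite{Qiu}. The other quoted results belong to the standard theory of $\GL_2$.

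\subsection{Structure of the paper}
Part 1 sets up the two sides of \eqref{key}. Section \ref{s2} recalls the modular curves and locates the CM points on them. Section \ref{s3} chooses $f$ and defines $H(T)$, and Section \ref{s4} defines $\CO_T(s)$. In Part 2, Sections \ref{s5} and \ref{s6} compute $\CO_T'(0)$ spectrally and by orbits, and Section \ref{s7} computes $H(T)$ place by place. Section \ref{s8} concludes.

\subsection{Related works}
The kernel and its unfolding are Waldspurger's \cite{Wal}. Its use for incoherent data goes back to \cite{GZ} and Kudla \cite{Kud}, and we take it in the form of \cite{YZZ}. The use of test functions with regular support, and of the Tunnell--Saito theorem to discard error terms, comes from \cite{Zha01,YZZ,Qiu}. The formulation by distributions and orbital integrals follows W.~Zhang \cite{Zha12} and \cite{Qiu}.

Hecke operators at split places are used to separate representations in \cite{Zha14}, and to annihilate local heights in \cite{LL}. Lemma \ref{proj} adapts the Eisenstein ideal of Yun and W.~Zhang \cite{YZ}. Our choice at split places resembles the stable vectors of \cite{LZZ}. Proposition \ref{local} is a form of the Shimizu correspondence; Gan and Wan \cite{GW} prove general identities of this kind. Lemma \ref{disc} is well known in non-archimedean potential theory. Our contribution is to combine these ideas through (1)--(4).

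Formulas for higher derivatives, on moduli of shtukas, are proved in \cite{YZ,YZ2} and at deeper level by Bieker \cite{Bie}. They assume odd characteristic, trivial $\Omega$ and a Heegner hypothesis, so they do not contain Theorem \ref{main}.

\subsection{Notations}
The words \emph{split} and \emph{nonsplit}, applied to a place, refer to $E/F$. All places in $\Ram$ are nonsplit. We write $O_v,\varpi_v,q_v$ as usual, and $\BC_v$ for a completed algebraic closure of $F_v$, with $|\varpi_v|=q_v^{-1}$. Subscripts and superscripts $S$ indicate components at $S$ and away from $S$. Let $B(v)$ be the quaternion algebra over $F$ that is isomorphic to $\BB$ exactly at the places other than $v$.

The reduced norm is $\nu$. In a quaternion algebra containing $E$, we write $Ej$ for the orthogonal complement of $E$, and $x=x_1+x_2$ with $x_1\in E$, $x_2\in Ej$. An invertible $x$ is \emph{regular} if $\nu(x_1)\nu(x_2)\neq0$. The same notation is used locally.

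Let $G=\GL_2$, with upper triangular Borel subgroup $P$ and unipotent radical $N$. Put
\[
n(b)=\smat1b01,\quad a(y)=\smat y001,\quad d(y)=\smat100y,\quad \mathsf w=\smat01{-1}0 .
\]
Fix a nontrivial character $\psi$ of $F\bsl\BA$. Additive measures on $F_v$, $E_v$, $E_vj$ and quaternion algebras are self-dual for $\psi_v$ and the trace form. The measures on $F_v^\times$, $E_v^\times$ and quaternion groups are $\zeta_v(1)dx/|x|$, $\zeta_{E_v}(1)dx/|\nu(x)|$ and $\zeta_v(1)dx/|\nu(x)|^2$. We take product and quotient measures. Put
\[
c_F=\vol(F^\times\pZ\bsl\BA^\times),\qquad C=E^\times\pZ\bsl\BA_E^\times .
\]
The groups $E^\times/F^\times$ and $D^\times/F^\times$ have Tamagawa number $2$ \cite{Wei}, so
\begin{equation}\label{tam}
\vol(C)=2L(1,\eta)c_F,\qquad \vol(D^\times\pZ\bsl D^\times(\BA))=2c_F .
\end{equation}

\part{Global theory}

\section{Modular curves and CM points}\label{s2}

\subsection{Modular curves}\label{curves}
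Let $\CA$ be the set of irreducible admissible complex representations of $\BG$ whose Jacquet--Langlands transfer to $G(\BA)$ is cuspidal. Fix $\bar\BQ_\ell\simeq\BC$ with $\ell\nmid q$. A cuspidal representation of $G(\BA)$ with central character of finite order is tempered, and corresponds to an irreducible two-dimensional $\ell$-adic Galois representation which determines it (Drinfeld; see \cite[VI.9, VI.10]{Laf}).

\begin{thm}[{\cite{Dr2}, \cite[\S\S13--14]{LRS}, \cite{BR}}]\label{coh}
As a module for $\BG\times\Gal(F^\sep/F)$, the space $\varinjlim H^1(M_{U,F^\sep},\bar\BQ_\ell)$ is $\bigoplus_{\pi\in\CA}\pi\boxtimes\rho_\pi$. Here $\rho_\pi$ is the suitably normalized Galois representation attached to $\pi$.
\end{thm}

\begin{lem}\label{mass}
We have $\Vol(M_U)\vol(U)=4c_F$.
\end{lem}
\begin{proof}
Each geometric component of the curve without level at $\infty$ is the compactified quotient of Drinfeld's half plane by a group $\Gamma=D^\times\cap gU^\infty g^{-1}\subset\SL_2(F_\infty)$. If it has genus $\mathsf g$ and $\mathsf h$ cusps, the Euler characteristic formula for the Bruhat--Tits tree \cite[II.2.9]{Ser}, \cite[VII.5]{Gek} reads
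\[
2\mathsf g-2+2\mathsf h=(q_\infty-1)\sum_{x}|\Gamma_x|^{-1},
\]
where $x$ runs over the vertices modulo $\Gamma$. Sum over the components and use \eqref{tam}. The Hodge class of this curve then has degree
\[
\frac{2c_F(q_\infty-1)}{\vol(\GL_2(O_\infty))\vol(U^\infty)}=\frac{2c_F}{\vol(K_\infty)\vol(U^\infty)} .
\]
The curve $M_U$ covers it with degree $[\BB_\infty^\times:U_\infty\pZ]=2\vol(K_\infty)/\vol(U_\infty)$.
\end{proof}

\subsection{Reduction and uniformization}\label{unifsec}
Let $v\notin\Ram$. We recall three facts from \cite[\S5]{Dr1}, \cite{Dr2}, \cite[\S\S4--10]{LRS} and \cite[\S\S6--7]{Boy}. We write level structures covariantly.
\begin{enumerate}
\item[(R1)] If $U_v=K_v$, the moduli problem is represented by a smooth curve $\CM_U$ over $O_v$, which is proper if $D$ is a division algebra. For fixed $U$ and almost all $v$, it is open in a smooth proper model of $M_U$.
\item[(R2)] A $\cD$-elliptic sheaf $\CE$ gives, by Morita equivalence, a divisible $O_v$-module $\CG$ of dimension $1$ and height $2$. Level structures at $v$ on the generic fibre are trivializations of the torsion of $\CG$. Deforming $\CE$, with its level structures away from $v$, is equivalent to deforming $\CG$.
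\item[(R3)] Over $\bar\BF_q$, either $\CG$ is connected and $\End(\CE)\otimes F\simeq B(v)$ (the supersingular case), or $\End(\CE)\otimes F$ is a quadratic field in which $v$ splits (the ordinary case). The Frobenius isogeny $\CE\to\CE^{(q_v)}$ respects the level structures away from $v$, including the one at $\infty$.
\end{enumerate}

Now let $v$ be nonsplit and $B=B(v)$. Consider the Lubin--Tate tower of height $2$ if $v\notin\Ram$, and the Drinfeld tower if $v\in\Ram$, allowing quasi-isogenies of all heights. Let $\CR$ be its set of $\BC_v$-points at infinite level, taken modulo $\pZ$ if $v=\infty$. It has commuting actions of $B_v^\times$ on the left and of $\BG_v$ on the right. We use the following standard properties.
\begin{enumerate}
\item[(T1)] $\CR/U_v$ is the set of points of a smooth rigid curve. The group $B_v^\times$ acts continuously on this curve, with closed orbits.
\item[(T2)] $\BG_v$ acts freely on $\CR$.
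\item[(T3)] The stabilizer in $B_v^\times$ of a $\BG_v$-orbit is commutative.
\end{enumerate}
The orbits are closed because the group $\{|\nu(b)|=1\}$, which preserves the height, is compact in the first case and acts properly on the tree in the second. The group in (T3) acts faithfully on a line: the Lie algebra of the deformation in the first case, and the line in $\BC_v^2$ given by a point of the half plane in the second.

\begin{thm}[Uniformization]\label{unif}
There are an identification $B(\BA^v)=\BB^v$ and a $\BG$-equivariant injection
\[
B^\times\bsl(\CR\times\BG^v)\longrightarrow M(\BC_v),
\]
which at each level comes from an open immersion of rigid curves. Its image consists of the points with supersingular reduction if $v\notin\Ram$, and of all points other than cusps if $v\in\Ram$.
\end{thm}

For $v\notin\Ram$ see \cite[\S10]{LRS} and \cite[Proposition 14.1]{Boy}. For $v\in\Ram$ the theorem is due to Drinfeld \cite{Dr1,Dr3}, Blum and Stuhler \cite[Theorem 4.4.11]{BS}, and Hausberger \cite[Theorem 8.3]{Hau}. The last two references have no level at $\infty$. This level is supplied by the isomorphism of Spie{\ss} \cite[Proposition 4.28]{Spi}, which exchanges $\infty$ with another place of $\Ram$; the curve with level at both places is the fibre product of the curves with level at one of them.

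\subsection{CM points}\label{CM}
Write $P_0=(\CE,\kappa)$, where $\kappa$ is the level structure. The field $E$ acts on $\CE$ by quasi-isogenies, and $\kappa$ carries this action to the given embedding $E\subset\BB$. We embed $E$ in $F^\sep$ by its action on the tangent space of $\CE$. For $g\in\BB^\times$, let $[g]\in M_U(F^\sep)$ be the image of $P_0g$.

Fix a place $v$ and an $F$-embedding $\iota:F^\sep\to\BC_v$. If $v\notin\Ram$, then $\CE$ has potentially good reduction. This follows from (R1) if $D$ is a division algebra. Otherwise $\CE$ is isogenous to a Drinfeld module of rank one for $E$, and \cite[\S7]{Dr1} applies. By (R3), the reduction is supersingular if $v$ is nonsplit, and is ordinary with endomorphism algebra $E$ if $v$ is split.

\begin{lem}\label{CMns}
Let $v$ be nonsplit. The identification in Theorem \ref{unif} can be chosen so that $E\subset B$ inside $\BB^v$, and $P_0=(z_0,1)$ with $tz_0=z_0t$ for all $t\in E_v^\times$. If $g\in\BB_v^\times$ and $gU_v\cap E_v^\times=\emptyset$, then $z_0g\notin B_v^\times z_0$ in $\CR/U_v$.
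\end{lem}
\begin{proof}
After conjugating the identification, we may write $P_0=(z_0,1)$. Let $t\in E^\times$. As $t$ fixes $P_0$, there is $\gamma\in B^\times$ with $\gamma z_0=z_0t$ and $\gamma=t$ in $\BG^v$. Looking at a place other than $v$ and $\infty$ gives $\nu(\gamma)=\nu(t)$. Hence $\gamma=t$ in $\BB^v$. The relation $tz_0=z_0t$ extends to $E_v^\times$ by continuity.

Suppose that $bz_0=z_0gk$ with $b\in B_v^\times$ and $k\in U_v$. By (T3), $b$ commutes with $E_v^\times$, so $b\in E_v^\times$. Then $z_0b=z_0gk$, and $gk\in E_v^\times$ by (T2).
\end{proof}

For split $v$, let $N_v^+$ and $N_v^-$ be the two maximal unipotent subgroups of $\BB_v^\times\simeq\GL_2(F_v)$ normalized by $E_v^\times$. By the \emph{reduction} of $[g]$ we mean its reduction on $\CM_{K_vU^v}$.

\begin{lem}\label{CMs}
Let $v$ be split.
\begin{enumerate}
\item If $[g]$ and $[g']$ have the same reduction, then $g'_{v'}\in E^\times g_{v'}U_{v'}$ for all $v'\ne v,\infty$.
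\item One of the groups $N_v^\pm$, say $N_\iota$, has the following property. For $g\in\BB^\times$ and $n\in N_\iota$, there is an analytic map from a closed disc to $M_{U,\BC_v}$ whose image contains $[g]$ and $[ng]$, and consists of points with the same reduction as $[g]$. Both groups occur as $\iota$ varies.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An isomorphism of the reductions gives a quasi-automorphism of the reduction of $\CE$, that is, an element of $E^\times$. It matches the two level structures.

(2) Identify the rational Tate module of $\CG$ with $F_v^2$ by $\kappa$. The connected part $\CG^0$ gives a line $V^0$. It is the eigenline of $E_v$ belonging to the place of $E$ induced by $\iota$. Let $N_\iota$ be the unipotent group that fixes $V^0$.

The point $P_0g$ is represented by a sheaf $\CE_g$, quasi-isogenous to $\CE$, with Tate module $g_vO_v^2$. The lattices $g_vO_v^2$ and $ng_vO_v^2$ have the same intersection with $V^0$ and the same image modulo $V^0$. So the quasi-isogeny $\CE_g\to\CE_{ng}$ is an isomorphism on the connected and \'etale parts of the divisible modules. Over $\bar\BF_q$ a divisible module is canonically the product of these parts. Hence the quasi-isogeny reduces to an isomorphism, and $\CE_g,\CE_{ng}$ are deformations of one object with its level structures away from $v$.

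By (R2), such deformations are extensions of $F_v/O_v$ by $\CG^0$. These are classified by the points $x$ of $\CG^0$, and the splittings of the $\varpi_v^m$-torsion correspond to the solutions of $\varpi_v^mx'=x$. So the pairs consisting of a deformation and a splitting form an open disc with coordinate $x'$. Over this disc the $\varpi_v^m$-torsion is constant. Take $m$ to be the level of $U_v$. Each trivialization of this constant module then maps the disc to $M_U$.

Choose a splitting of $g_vO_v^2$, and transport it to $ng_vO_v^2$ by $n$. Since $n$ is trivial on $V^0$ and on $F_v^2/V^0$, the level structures $g_v$ and $ng_v$ give the same trivialization. The resulting map passes through $[g]$ and $[ng]$. Restrict it to a closed disc containing both parameters.
\end{proof}

Let $\rec:\BA_E^\times\to\Gal(E^\ab/E)$ be the reciprocity map. As in \cite{Qiu}, it is normalized so that the next lemma holds. With our conventions it sends uniformizers to geometric Frobenius elements.

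\begin{lem}\label{recip}
The point $P_0$ is defined over $E^\ab$, and $P_0^{\rec(t)}=P_0t$ for $t\in\BA_E^\times$.
\end{lem}
\begin{proof}
We use Deuring's argument. Fix $U$. The points $[t]$ and their Galois conjugates form a finite set, on which reduction is injective at almost all places. Let $v$ be a split place, outside a finite set, and let $w\mid v$ be induced by $\iota$. The $w$-torsion of the divisible module of $\CE_t$ reduces to the kernel of Frobenius. By (R3), the arithmetic Frobenius at $\iota$ therefore sends $[t]$ to a point with the same reduction as $[t\varpi_w^{-1}]$. So it sends $[t]$ to $[t\varpi_w^{-1}]$. By Chebotarev's theorem these Frobenius elements fill every finite quotient of $\Gal(F^\sep/E)$.
\end{proof}

\section{Height distribution}\label{s3}

\subsection{Reduction of Theorem \ref{main}}\label{red}
By Theorem \ref{coh}, the commutant of the Galois action on $H^1(M_{U,F^\sep},\bar\BQ_\ell)$ is $\prod_\pi\End(\pi^U)$, and it is spanned by Hecke operators. So it is the faithful image of $\End(J_U)\otimes\BC$. Consequently the elements of $\CA$ are the representations
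\[
\pi=\mathsf e\,(\pi_A\otimes_\BQ\BC),
\]
where $A$ is a simple factor of some $J_U$ up to isogeny, and $\mathsf e$ is a primitive idempotent of $\End(A)\otimes\BC$ up to conjugacy. Each $\pi$ occurs once. The pairing \eqref{dual}, with values in $\BC\mathsf e=\BC$, identifies $\tilde\pi$ with $\mathsf e^\vee(\pi_{A^\vee}\otimes\BC)$. If $\phi_i,\varphi_i$ are dual bases of $\pi^U,\tilde\pi^U$, then by Poincar\'e reducibility
\begin{equation}\label{idJ}
\mathrm{id}_{J_U}=\Vol(M_U)^{-1}\sum_{\pi\in\CA}\sum_i\varphi_i^\vee\circ\phi_i .
\end{equation}

From now on $\Omega$ is complex valued, of finite order. Using the $\BC$-bilinear N\'eron--Tate pairing, define a functional on $\pi\otimes\tilde\pi$ and a constant by
\[
H_\pi(\phi\otimes\varphi)=\pair{P_\Omega(\phi),P_{\Omega^{-1}}(\varphi)}_\NT,\qquad
\CL=\frac{\zeta_F(2)L'(1/2,\pi,\Omega)}{4L(1,\eta)^2L(1,\pi,\ad)} .
\]

\begin{thm}\label{complex}
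For every $\pi\in\CA$ we have $H_\pi=\CL\,\alpha_\pi$.
\end{thm}

An embedding $\mathsf K'\to\BC$ determines a primitive idempotent of $\mathsf K\otimes\BC$ and a complex character. The corresponding component of Theorem \ref{main} is Theorem \ref{complex} for these data. So it suffices to prove Theorem \ref{complex}.

\begin{thm}[{Tunnell \cite{Tun}, Saito \cite{Sai}; see also \cite{Wal}}]\label{TS}
Let $\sigma_v$ be an irreducible generic representation of $G(F_v)$ whose central character is inverse to $\Omega_v|_{F_v^\times}$. Let $\pi_v'$ correspond to $\sigma_v$ on the unit group of a quaternion algebra that contains $E_v$ and has Hasse invariant $\epsilon=\pm1$. Then $\Hom_{E_v^\times}(\pi_v'\otimes\Omega_v,\BC)$ has dimension $1$ if $\varepsilon(1/2,\sigma_{v,E_v}\otimes\Omega_v)=\epsilon\,\Omega_v(-1)$, and is zero otherwise.
\end{thm}

By Lemma \ref{recip}, $P_\Omega(t\phi)=\Omega(t)^{-1}P_\Omega(\phi)$ for $t\in\BA_E^\times$. Hence both sides of Theorem \ref{complex} vanish unless
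\begin{equation}\label{dist}
\Hom_{\BA_E^\times}(\pi\otimes\Omega,\BC)\neq0 .
\end{equation}
We fix $\pi$ and assume \eqref{dist}. Let $\sigma$ be the transfer of $\pi$ to $G(\BA)$, and put $\Pi=\{\pi,\pi\otimes\eta\}$, a subset of $\CA$ with one or two elements. We note three consequences.
\begin{itemize}
\item We have $\Omega(\varpi_\infty)=1$ and $P_\Omega(\phi)=\fint_C\phi(P_0t)\Omega(t)\,dt$.
\item The global root number is $(-1)^{|\Ram|}=-1$, so $L(1/2,\pi,\Omega)=0$.
\item Each $\pi'\in\Pi$ satisfies \eqref{dist}, and has the same local factors $L(s,\pi_v,\Omega_v)$ and $L(s,\pi_v,\ad)$ as $\pi$.
\end{itemize}

For $f\in C_c^\infty(\BB^\times)$, regard $\pi(f)$ as an element of $\pi\otimes\tilde\pi$, and write $H_\pi(f)$ and $\alpha_\pi(f)$ for the values at $\pi(f)$. Thus
\[
\alpha_v(f_v)=\int_{E_v^\times/F_v^\times}\tr\big(\pi_v(t)\pi_v(f_v)\big)\,\Omega_v(t)\,dt .
\]

\subsection{Test functions}
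Call $v$ \emph{unramified} if $E$, $\BB$, $\pi$, $\Omega$ and $\psi$ are unramified at $v$, and $O_{E_v}$ lies in the maximal order of $\BB_v$. This order is then $O_{E_v}\oplus O_{E_v}j$ with $\nu(j)$ a unit.

\begin{defn}\label{datum}
A \emph{test datum} consists of a level $U$, a finite set $S$ of places, and elements $\mu=\prod_{v\in S}\mu_v$ and $\mu'=\prod_{v\in S}\mu'_v$ of the group algebra $\BC[\BB_S^\times]$, subject to the following conditions.
\begin{enumerate}
\item[(a)] $S$ contains a split place, and a nonsplit place other than $\infty$. Each $v\notin S$ is unramified, has $U_v=K_v$, and has a smooth proper model as in (R1).
\item[(b)] For nonsplit $v\in S$, we have $\mu_v=g_v$ and $\mu'_v=1$, where $g_vU_v$ consists of regular elements. Moreover $\eta_v(\nu(U_v))=1$.
\item[(c)] For split $v\in S$, we have $\mu_v=n_v^+g_v-g_v$ and $\mu'_v=n_v^-g'_v-g'_v$, with $n_v^\pm\in N_v^\pm$ and $g_v,g_v'\in\BB_v^\times$.
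\end{enumerate}
Its \emph{sign} is the product of $\eta_v(\nu(g_v))$ over the nonsplit $v\in S$. Its \emph{test function} is
\[
f(x)=\sum_{g,g'}\mu(g)\mu'(g')\,1_U(g^{-1}xg').
\]
\end{defn}

On the support of $f$, the character $\eta\circ\nu$ is equal to the sign. Hence
\begin{equation}\label{sign}
\alpha_{\pi\otimes\eta}(f)=\mathrm{sign}\cdot\alpha_\pi(f).
\end{equation}

\begin{lem}\label{choice}
There is a test datum with $\alpha_\pi(f)\neq0$. If $\pi\not\simeq\pi\otimes\eta$, there is one of each sign.
\end{lem}
\begin{proof}
Let $v$ be nonsplit. Let $e_v\in\pi_v$ and $\tilde e_v\in\tilde\pi_v$ be eigenvectors of $E_v^\times$ for $\Omega_v^{-1}$ and $\Omega_v$, with $(e_v,\tilde e_v)=1$. Put $\beta_v(g)=(ge_v,\tilde e_v)$. Then $\alpha_v(f_v)=\vol(E_v^\times/F_v^\times)\int f_v\beta_v$. So if $U_v$ fixes $e_v$, we only need $\beta_v(g_v)\neq0$. This holds for regular $g_v$ near $1$.

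If $\pi\not\simeq\pi\otimes\eta$, these representations differ at some place $v_1$, necessarily nonsplit. Then $\beta_{v_1}$ is not a matrix coefficient of both. So it is nonzero at some $g$ with $\eta_{v_1}(\nu(g))=-1$, and by density we may take $g$ regular. This is a second choice for $g_{v_1}$.

Take a finite set $S_0$ that contains $v_1$, the two places required in (a), and all places that are not unramified. Make the above choices at its nonsplit places. Choose $U$ maximal outside $S_0$, and small enough at $S_0$ for all these choices, with $\pi^U\ne0$. Now enlarge $S_0$ to a set $S$ satisfying (a). At a nonsplit $v\in S-S_0$, the function $\beta_v$ is the zonal spherical function. It is not compactly supported modulo the center, so $\beta_v(g_v)\neq0$ for some $g_v\notin F_v^\times K_v$. All nonregular elements lie in $F_v^\times K_v$, so (b) holds.

Finally let $v\in S$ be split, and take $E_v^\times$ to be the diagonal torus. In the Whittaker models, $\alpha_v$ is a nonzero multiple of $\ell\otimes\tilde\ell$, where $\ell(W)=\int W(a(y))\Omega_v(a(y))\,d^\times y$, and $\tilde\ell$ is defined likewise with $\Omega_v^{-1}$. The Kirillov model contains $C_c^\infty(F_v^\times)$, so neither functional is invariant under $N$. Exchanging the two eigenlines of $E_v$, the same holds for the opposite group. Hence for suitable $n_v^\pm$, the functional
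\[
\phi\otimes\varphi\mapsto\alpha_v\big((n_v^+-1)\phi,(n_v^--1)\varphi\big)
\]
is nonzero. The translates of $\pi_v(1_{U_v})\neq0$ span the irreducible module $\pi_v\boxtimes\tilde\pi_v$. So $\alpha_v(f_v)\neq0$ for some $g_v,g_v'$.
\end{proof}

In particular $\alpha_{\pi'}\ne0$ for $\pi'\in\Pi$. By multiplicity one there are constants $h_{\pi'}$ with
\begin{equation}\label{mult}
H_{\pi'}=h_{\pi'}\,\alpha_{\pi'}\qquad(\pi'\in\Pi).
\end{equation}
We must show that $h_\pi=\CL$. Fix a test datum until Section \ref{s8}.

\subsection{Hecke operators at split places}
For $v\notin S$, identify $(\BB_v^\times,K_v)$ with $(G(F_v),G(O_v))$. Let $\BT$ be the tensor product of the spherical Hecke algebras at the split places outside $S$. We view its elements as measures, and write $\check T$ for the image of $T$ under inversion. The algebra $\BT$ acts on $\pi^{K^S}$ by a character $\lambda_\pi$, and $\lambda_{\tilde\pi}(\check T)=\lambda_\pi(T)=\lambda_{\pi\otimes\eta}(T)$. Right translation is denoted by $R$.

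\begin{lem}\label{rigid}
Let $\sigma'$ be cuspidal and unramified outside $S$, with central character of finite order. If $\lambda_{\sigma'}=\lambda_\pi$, then $\sigma'$ is $\sigma$ or $\sigma\otimes\eta$. Moreover, $\lambda_\pi$ is not the character attached to a pair of Hecke characters of $F$.
\end{lem}
\begin{proof}
Let $\rho$ and $\rho'$ be the Galois representations of $\sigma$ and $\sigma'$. Then $\rho\oplus\rho\eta$ and $\rho'\oplus\rho'\eta$ have the same trace at almost all Frobenius elements, since both traces vanish at the inert places. By Chebotarev's theorem they are isomorphic, which proves the first claim. Suppose that $\lambda_\pi$ comes from a pair of Hecke characters. Their values at a split place are eigenvalues of $\rho$, hence $\ell$-adic units, so they define Galois characters. The same argument, with $\rho'$ their sum, contradicts the irreducibility of $\rho$.
\end{proof}

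\begin{lem}\label{proj}
Let $B$ be a quaternion algebra over $F$ with an identification $B(\BA^S)=\BB^S$. Let $U'\supset K^S$ be a compact open subgroup of $B^\times(\BA)$. There is $T\in\BT$ with $\lambda_\pi(T)=1$ and the following property: $R(T)$ maps every function on $B^\times\pZ\bsl B^\times(\BA)/U'$ into the sum of the automorphic representations that correspond to $\sigma$ or $\sigma\otimes\eta$.
\end{lem}
\begin{proof}
If $B$ is a division algebra, this space of functions is finite dimensional. It is a sum of $\BT$-eigenspaces coming from characters and from transfers of cuspidal representations \cite{JL,BR}. By Lemma \ref{rigid}, we can take $T$ that kills all eigenspaces other than that of $\lambda_\pi$.

If $B^\times=G$, the same argument applies to the subspace of functions with zero constant term, which is finite dimensional \cite[\S10]{JL}. It remains to find $T$ with $\lambda_\pi(T)\ne0$ that maps all functions into this subspace. By the Iwasawa decomposition, a constant term is a finite collection of functions on a discrete quotient $\CT$ of $(F^\times\bsl\BA^\times)^2$. The algebra $\BT$ acts on them through the Satake homomorphism $\BT\to\BC[\CT]$. We claim that $\lambda_\pi$ is nonzero on the kernel.

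Let $\CT'\subset\CT$ be generated by the elements $a(\varpi_v)$ and $d(\varpi_v)$, for split $v\notin S$. The ring $\BC[\CT']$ contains the image of $\BT$ and is integral over it. If $\lambda_\pi$ vanished on the kernel, it would extend to $\BC[\CT']$ by lying over, and then to a character of $\CT$. This contradicts Lemma \ref{rigid}.
\end{proof}

The mapping property in Lemma \ref{proj} passes from $T$ to all its multiples in $\BT$.

\subsection{Spectral decomposition}
Extend $g\mapsto[g]$ linearly. If $T=\sum c_ih_i*e$, where $e$ is the unit of $\BT$, put $\mu T=\sum c_i\,\mu h_i$. Define divisors on $M_U$ with complex coefficients by
\[
Z_T=\fint_C\Omega(t)\,[t\mu T]\,dt,\qquad Z'=\fint_C\Omega(t)^{-1}[t\mu']\,dt .
\]
Let $v\in S$ be split. Since $E_v^\times$ normalizes $N_v^\pm$, we have:
\begin{equation}\label{diff}
\text{$Z_T$ (resp.\ $Z'$) is a linear combination of divisors $[ng]-[g]$ with $n\in N_v^+$ (resp.\ $N_v^-$).}
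\end{equation}
By Lemma \ref{CMs}(2), both divisors have degree zero on each geometric component. Define
\[
H(T)=4c_FL(1,\eta)^2\,\pair{Z_T,Z'}_\NT .
\]

\begin{prop}\label{Hspec}
We have $H(T)=L(1,\eta)^2\sum_{\pi'}\lambda_{\pi'}(T)H_{\pi'}(f)$, where the sum is over the finitely many $\pi'\in\CA$ with $\pi'^U\ne0$.
\end{prop}
\begin{proof}
As the divisors have degree zero on each component, the Hodge classes cancel. So for dual bases of $\pi'^U$ and $\tilde\pi'^U$ we have $\phi_i(Z_T)=\lambda_{\pi'}(T)P_\Omega(\mu\phi_i)$ and $\varphi_i(Z')=P_{\Omega^{-1}}(\mu'\varphi_i)$. Also $\sum_i\mu\phi_i\otimes\mu'\varphi_i=\vol(U)^{-1}\pi'(f)$. Now apply \eqref{idJ}, the projection formula for heights, and Lemma \ref{mass}.
\end{proof}

\section{Automorphic distribution}\label{s4}

\subsection{Weil representation}
The group $G(F_v)$ acts on $C_c^\infty(\BB_v\times F_v^\times)$ by
\begin{gather*}
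r(n(b))\Phi(x,u)=\psi(bu\nu(x))\Phi(x,u),\qquad r(d(y))\Phi(x,u)=|y|^{-1}\Phi(x,u/y),\\
r(a(y))\Phi(x,u)=|y|\,\Phi(yx,u/y),\qquad
r(\mathsf w)\Phi(x,u)=\epsilon_v|u|^2\int_{\BB_v}\Phi(x',u)\psi(u\tr(x\bar x'))\,dx',
\end{gather*}
where $\epsilon_v$ is the Hasse invariant of $\BB_v$. For fixed $u$ this is the representation of $\SL_2$ in \cite[Proposition 1.3]{JL}, which holds in every characteristic. The extension to $G$ is that of \cite{Wal}.

For $h\in\BB_v^\times$ put $(h\Phi)(x,u)=\Phi(h^{-1}x,\nu(h)u)$. This action commutes with $r$, and so does the similar action on the right. Define $f_\Phi\in C_c^\infty(\BB_v^\times)$ by
\[
f_\Phi(x)=\Phi(x,\nu(x)^{-1}),\qquad\text{so that}\quad f_{h\Phi}(x)=f_\Phi(h^{-1}x).
\]

Suppose that $\BB_v$ is the matrix algebra. Write a matrix as a pair of columns, and put
\[
\CF\Phi((\xi_1,\xi_2),u)=|u|\int_{F_v^2}\Phi((\xi_1,\xi),u)\,\psi(u\det(\xi_2,\xi))\,d\xi .
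\]
This is an involution. Checking on the generators above gives
\begin{equation}\label{linear}
\CF(r(g)h\Phi)(x,u)=\CF\Phi(h^{-1}xg,\;u\det h/\det g).
\end{equation}

For $v\notin S$, let $\Phi_v$ be the characteristic function of $\mathrm M_2(O_v)\times O_v^\times$. For $v\in S$, put
\[
\Phi_v(x,u)=f_v(x)\,1_{O_v^\times}(u\nu(x)).
\]
Then $\Phi=\bigotimes\Phi_v$ satisfies $f_\Phi=f$. The next lemma is Eichler's commutation relation.

\begin{lem}\label{eichler}
For $T\in\BT$ we have $f_{r(\check T)\Phi}=T*f$.
\end{lem}
\begin{proof}
We work at one place $v\notin S$, where $\CF\Phi_v=\Phi_v$. For $c\in F_v^\times$, the function $x\mapsto\Phi_v(x,c/\det x)$ lies in the spherical Hecke algebra. By \eqref{linear}, $T$ acts on it by left convolution and $r(\check T)$ by right convolution with $T$. These agree, as the algebra is commutative. Invertible matrices are dense, so $r(\check T)\Phi_v=T\Phi_v$.
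\end{proof}

\subsection{The kernel}\label{kernel}
Define a norm on $F_v^2$ by $\|(c,d)\|_v=\max(|c|,\tau_v|d|)$. We take $\tau_v=1$, except at nonsplit $v\in S$, where $\tau_v>0$ is a small number fixed in Proposition \ref{orbs}(2). For $g\in G(\BA)$ put
\begin{gather*}
\delta(g)=\prod_v\frac{|\det g_v|^{1/2}}{\|(0,1)g_v\|_v},\qquad
\theta(g)=\int_{E^\times\bsl\BA_E^\times}\ \sum_{x\in E,\ u\in F^\times}r(g)(t\Phi)(x,u)\,\Omega(t)\,dt,\\
I(s,g)=\sum_{\gamma\in P(F)\bsl G(F)}\delta(\gamma g)^s\,\theta(\gamma g).
\end{gather*}
Both $\delta$ and $\theta$ are left $P(F)$-invariant, and $\theta$ has central character $\Omega|_{\BA^\times}$. For $g=a(y)k$ with $k$ in a compact set, the pairs $(t,u)$ that contribute form a set of bounded volume modulo $E^\times$. For each of them, $O(1+|y|^{-1})$ elements $x$ contribute. Hence $\theta=O(1+\delta^2)$, and $I(s,g)$ converges absolutely for large $\Re s$. We will not need its analytic continuation.

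For $T\in\BT$ and large $\Re s$, define
\[
\CO_T(s)=L(1+s,\eta)\int_{F\bsl\BA}\big(R(\check T)I\big)(s,n(b))\,\psi(-b)\,db .
\]

\subsection{Orbital decomposition}
For $u\in F_v^\times$, let $\mathsf m_u$ be the image of the measure $(t\Phi_v)(1+y,u)\,\Omega_v(t)\,dt\,dy$ on $E_v^\times\times E_vj$ under the map $(t,y)\mapsto u\nu(1+y)-1$. It is a compactly supported measure on $F_v$. Let $\widehat{\mathsf m}_u(b)=\int\psi(b\xi)\,d\mathsf m_u(\xi)$, and put
\begin{equation}\label{Ov}
\CO_v(s,u)=|u|_v\,L(1+s,\eta_v)\int_{F_v}\delta_v(\mathsf wn(b))^s\,\widehat{\mathsf m}_u(b)\,db .
\end{equation}

\begin{lem}\label{orbdec}
For large $\Re s$ we have $\CO_e(s)=-\sum_{u\in F^\times}\prod_v\CO_v(s,u)$, and the sum is finite. The same holds with $(\Phi,\delta)$ replaced by $(r(h)\Phi,\delta(\cdot\,h))$, for $h\in G(\BA)$ supported at split places outside $S$.
\end{lem}
\begin{proof}
The cosets in $P(F)\bsl G(F)$ are represented by $1$ and by $\mathsf wn(b)$ with $b\in F$. The coset of $1$ contributes nothing, because $\Phi_\infty$ vanishes on $E_\infty\times F_\infty^\times$. The other cosets give $\int_\BA\delta(\mathsf wn(b))^s\theta(\mathsf wn(b))\psi(-b)\,db$. Since $\prod_v\epsilon_v=-1$, Poisson summation on $E$ gives
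\[
\theta(\mathsf wn(b))=-\int_{E^\times\bsl\BA_E^\times}\sum_{x,u}\int_{\BA_Ej}(t\Phi)(x+y,u)\,\psi(bu\nu(x+y))\,dy\;\Omega(t)\,dt .
\]
The terms with $x=0$ vanish, because $\Phi_\infty$ vanishes on $E_\infty j\times F_\infty^\times$. The group $E^\times$ permutes the other $x$ simply transitively. So we may set $x=1$ and integrate $t$ over $\BA_E^\times$. This gives the formula, since $\prod_v|u|_v=1$.

On the support of the local integrand, $t^{-1}$ and $\nu(t)u$ are bounded. So $|u|_v$ is bounded, and is at most $1$ for almost all $v$. Only finitely many $u\in F$ satisfy these conditions.
\end{proof}

\subsection{Unfolding}
Let $\varphi\in\sigma$ be a cusp form, and let $W(g)=\int_{F\bsl\BA}\varphi(n(b)g)\psi(b)\,db$. Assume that $W=\prod W_v$, with $W_v$ spherical and $W_v(1)=1$ for $v\notin S$. Write $(\ ,\ )_{\rm Pet}$ for the bilinear Petersson pairing on $\BA^\times G(F)\bsl G(\BA)$.

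Unfold the sum over $\gamma$, and then the Fourier expansion of $\varphi$. The $\psi$-coefficient of $\theta$ consists of the terms with $u\nu(x)=1$, which form one orbit of $E^\times$. So for large $\Re s$,
\begin{equation}\label{unfold}
\begin{gathered}
(\varphi,I(s))_{\rm Pet}=\prod_v\Psi_v(s,W_v),\\
\Psi_v(s,W_v)=\int_{F_v^\times N\bsl G(F_v)}\delta_v(g)^sW_v(g)\int_{E_v^\times}r(g)(t\Phi_v)(1,1)\,\Omega_v(t)\,dt\,dg .
\end{gathered}
\end{equation}

\begin{lem}\label{RS}
The integral $\Psi_v$ converges absolutely for $\Re s>-1$. For $v\notin S$,
\[
\Psi_v(s,W_v)=\frac{L(\frac{1+s}2,\pi_v,\Omega_v)}{\zeta_v(2)L(1+s,\eta_v)} .
\]
\end{lem}
\begin{proof}
Write $g=a(y)k$, so that $dg$ is a multiple of $|y|^{-1}d^\times y\,dk$. The inner integral vanishes for large $|y|$. With absolute values inside, it is $O(|y|^{1-\epsilon})$. By temperedness, $W_v(a(y)k)=O(|y|^{1/2-\epsilon})$. This gives the convergence.

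For $v\notin S$ we have $\vol(K_v)=\zeta_v(2)^{-1}$. The inner integral at $a(\varpi_v^n)$ is $q_v^{-n}\sum\Omega_v(\mathfrak a)$, summed over the ideals $\mathfrak a$ of $O_{E_v}$ of norm $\varpi_v^n$. The formula now follows from the usual formula for $W_v(a(\varpi_v^n))$ and Cauchy's identity.
\end{proof}

\part{Local theory}

\section{Global and local periods}\label{s5}

\subsection{A character identity}
In this subsection we fix $v$ and omit it from the notation. Let $\omega$ be the central character of $\pi$. The Whittaker models $\CW=\CW(\sigma,\psi^{-1})$ and $\CW'=\CW(\tilde\sigma,\psi)$ are dual under the invariant pairing
\[
[W,W']=\int_FW(a(y))W'(a(y))\,\frac{dy}{|y|} .
\]
By Fourier inversion, for $y\neq0$,
\begin{equation}\label{inv}
\int_F[\sigma(n(b))W,W']\,\psi(yb)\,db=|y|^{-1}W(a(y))W'(a(y)),
\end{equation}
where the integral is taken over any sufficiently large ball.

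\begin{prop}\label{local}
Let $f\in C_c^\infty(\BB^\times)$ and $k\in C_c^\infty(F^\times)$, and put $\Phi(x,u)=f(x)k(u\nu(x))$. Let $W_k\in\CW'$ be defined by $W_k(a(y))=|y|\,\omega(y)^{-1}k(y)$. Then for all $W\in\CW$,
\[
\Lambda(\Phi,W):=\int_{N\bsl G}r(g)\Phi(1,1)\,W(g)\,dg=\tr\pi(f)\cdot[W,W_k].
\]
\end{prop}

\begin{proof}[Proof when $\BB$ is the matrix algebra]
Here $\pi=\sigma$. By \eqref{linear} and $\CF^2=1$,
\[
r(g)\Phi(1,1)=\int_{F^2}\CF\Phi(d(y)n(b)g,1/\det g)\,\psi(-b)\,db\,dy .
\]
The integral over $b$ combines with the one over $N\bsl G$. Putting $x=d(y)n(b)g$, we get
\begin{equation}\label{L1}
\Lambda(\Phi,W)=\int_F\int_G\CF\Phi(x,y/\det x)\,W(d(y)^{-1}x)\,dx\,dy .
\end{equation}
This double integral converges absolutely. Indeed, write $d(y)^{-1}x$ in Iwasawa coordinates, with unipotent part $n(b)$ and diagonal part $(a_1,a_2)$. On the support, $|a_1a_2|\asymp1$ and $|b|,|y|\ll|a_1|\ll1$. So the integral is dominated by $\int_{|a_1|\ll1}|a_1|^{1-\epsilon}\,d^\times a_1$.

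In the definition of $\CF$, write $\xi=b\xi_1+c\xi_2$. For $x\in G$ this gives
\begin{equation}\label{L2}
\CF\Phi(x,y/\det x)=|y|\int_{F^2}f(x\,d(c)n(b))\,k(yc)\,\psi(-yb)\,db\,dc .
\end{equation}
Fix $y$. The function $f(x\,d(c)n(b))k(yc)$ is invariant when $(b,c)$ is scaled by a small open subgroup of $O^\times$, independent of $x$. So we may restrict $b$ to a large ball, independent of $x$. We can then insert \eqref{L2} in \eqref{L1} and integrate over $x$ first. The inner integral of \eqref{L1} becomes
\[
|y|\int_{F^2}k(yc)\,\psi(-yb)\,\big(\sigma(f)\sigma(n(-b)d(c)^{-1})W\big)(d(y)^{-1})\,db\,dc .
\]
Write $\sigma(f)=\sum_i[\,\cdot\,,W_i']\,W_i$, a finite sum. By \eqref{inv}, the last expression equals
\[
\sum_iW_i(d(y)^{-1})W_i'(a(y))\int_Fk(yc)\,W(a(y)d(c)^{-1})\,dc
=\frac{[W,W_k]}{|y|}\sum_iW_i(a(y))W_i'(a(y)).
\]
Here we used $a(y)=y\,d(y)^{-1}$ and $[W,W_k]=\int k(c)W(d(c)^{-1})\,dc$. Now integrate over $y$, and note that $\sum_i[W_i,W_i']=\tr\sigma(f)$.
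\end{proof}

\begin{proof}[Proof when $\BB$ is a division algebra]
Let $\pi_1$ be an irreducible representation of $\BB^\times$ with central character $\omega$ and transfer $\sigma_1$. We use two facts from Jacquet and Langlands.
\begin{itemize}
\item The function $W_{\pi_1}(g)=\tr\pi_1(f_{r(g)\Phi})$ lies in $\CW(\tilde\sigma_1,\psi)$. This is their construction of the correspondence by the Weil representation \cite[Theorem 4.2]{JL}.
\item The correspondence is injective and preserves formal degrees \cite[\S15]{JL}. With our measures, $\deg\sigma_1=\dim\pi_1/\vol(\BB^\times/F^\times)$.
\end{itemize}
The functions $f_{r(g)\Phi}$ are bi-invariant under one open subgroup. Fourier inversion on the compact group $\BB^\times/F^\times$ therefore gives a finite sum
\[
\int_{F^\times}r(zg)\Phi(1,1)\,\omega(z)\,dz=\int_{F^\times}f_{r(g)\Phi}(z)\,\omega(z)\,dz=\sum_{\pi_1}\deg\sigma_1\cdot W_{\pi_1}(g).
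\]
Choose $W_0'\in\CW'$ with $W_0'(1)=1$. By \eqref{inv},
\[
\int_{F^\times N\bsl G}W(g)W_{\pi_1}(g)\,dg=\int_{F^\times\bsl G}[\sigma(g)W,W_0']\,W_{\pi_1}(g)\,dg .
\]
The right side converges absolutely, because a matrix coefficient of the discrete series $\sigma$ is $O(|\det g|/\max|g_{ij}|^2)$. We may average $W_{\pi_1}$ on the left over a compact open subgroup that fixes $W_0'$. This turns it into a matrix coefficient of $\tilde\sigma_1$. By Schur orthogonality, the integral is $0$ if $\pi_1\not\simeq\pi$, and is $[W,W_\pi]/\deg\sigma$ if $\pi_1=\pi$. Hence $\Lambda(\Phi,W)=[W,W_\pi]$.

Finally $f_{r(a(y))\Phi}(x)=|y|k(y)f(yx)$. So $W_\pi=\tr\pi(f)\cdot W_k$.
\end{proof}

\subsection{The spectral side}
We return to the global setting. Let $\varphi\in\sigma$ and $\varphi'\in\tilde\sigma$ have Whittaker functions $\prod W_v$ and $\prod W'_v$, normalized spherical outside $S$. Taking the residue of the Rankin--Selberg integral at $s=1$ gives the standard formula (\cite[\S4]{JS}, \cite{Wal})
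\begin{equation}\label{pet}
(\varphi,\varphi')_{\rm Pet}=\frac{2L^S(1,\pi,\ad)}{\zeta^S_F(2)}\prod_{v\in S}[W_v,W_v'] .
\end{equation}

\begin{prop}\label{Ospec}
Suppose that $\lambda_\pi(T)=1$, and that $R(\check T)I(s)$ lies in the sum of $\tilde\sigma$ and $\tilde\sigma\otimes\eta$ for large $\Re s$. Then $\CO_T(s)$ extends holomorphically to $\Re s>-1$, and
\[
\CO_T'(0)=L(1,\eta)^2\,\CL\sum_{\pi'\in\Pi}\alpha_{\pi'}(f).
\]
\end{prop}
\begin{proof}
We compute the contribution of $\tilde\sigma$; the other is the same. For $v\in S$, the functional $\Psi_v(s,\cdot)$ is invariant under an open subgroup independent of $s$. So it equals $[\,\cdot\,,W'_{v,s}]$ for a vector $W'_{v,s}$ that is holomorphic for $\Re s>-1$. By Proposition \ref{local}, with $k=1_{O_v^\times}$,
\[
\Psi_v(0,W)=\int_{E_v^\times/F_v^\times}\Lambda(t\Phi_v,W)\,\Omega_v(t)\,dt=\alpha_v(f_v)\,[W,W_k].
\]
Hence $W'_{v,0}(1)=\alpha_v(f_v)$.

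For $\varphi\in\sigma^{K^S}$ we have $(\varphi,R(\check T)I(s))_{\rm Pet}=(\varphi,I(s))_{\rm Pet}$. Compare \eqref{unfold} and Lemma \ref{RS} with \eqref{pet}. This determines the $\tilde\sigma$-component of $R(\check T)I(s)$, and its contribution to $\CO_T(s)$ is
\[
\frac{L_S(1+s,\eta)\,L^S(\frac{1+s}2,\pi,\Omega)}{2L^S(1,\pi,\ad)}\prod_{v\in S}W'_{v,s}(1).
\]
Since $L(1/2,\pi,\Omega)=0$, the derivative at $0$ is
\[
\frac{L_S(1,\eta)\,L'(1/2,\pi,\Omega)}{4L_S(1/2,\pi,\Omega)L^S(1,\pi,\ad)}\prod_{v\in S}\alpha_v(f_v)
=\frac{\zeta_F(2)L'(1/2,\pi,\Omega)}{4L(1,\pi,\ad)}\,\alpha_\pi(f).
\]
In the last step we used $\alpha_v^\sharp(1_{K_v})=\vol(K_v)=\zeta_v(2)^{-1}$ for $v\notin S$.
\end{proof}

\section{Orbital integrals}\label{s6}

\subsection{Local orbital integrals}
For a regular element $x$ and a function $f'$ on a local or adelic quaternion group, put
\[
\Orb(x,f')=\int f'(t_1^{-1}xt_2)\,\Omega(t_1/t_2)\,dt_1\,dt_2 .
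\]
The integral is over $(E_v^\times\times E_v^\times)/F_v^\times$ or its adelic version. For nonsplit $v\notin S$, define a function on $B(v)_v^\times-E_v^\times$ by
\[
m_v(x)=\tfrac12\big(v(\nu(x_2))+1\big)\quad\text{if }\nu(x)\in O_v^\times,\qquad m_v(x)=0\quad\text{otherwise}.
\]

Let $u\in F-\{0,1\}$. There is a unique quaternion algebra $B_u\supset E$ over $F$ that contains an element $x_u=1+y_u$ with $y_u$ orthogonal to $E$ and $u\nu(x_u)=1$. By Hilbert's Theorem 90, the map $u\mapsto(B_u,x_u)$ is a bijection onto $\coprod_BE^\times\bsl B_\reg^\times/E^\times$, where $B$ runs over the quaternion algebras containing $E$.

\begin{prop}\label{orbs}
Let $u\in F^\times$.
\begin{enumerate}
\item If $u\neq1$, then $\CO_v(s,u)$ is holomorphic for $\Re s>-1$. Its value at $0$ is $\Orb(x_u,f_{\Phi_v})$ if $B_{u,v}\simeq\BB_v$, and is $0$ otherwise. This also holds for the translated data of Lemma \ref{orbdec}.
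\item Let $v\in S$ be nonsplit. If $\tau_v$ is small enough, independently of $u$, then $\CO_v(s,u)$ vanishes identically whenever $u=1$ or $B_{u,v}\not\simeq\BB_v$.
\item Let $v\notin S$ and $u\ne1$. If $u$ and $1-u$ are units at $v$, then $\CO_v(s,u)=1$. If $B_{u,v}\not\simeq\BB_v$, then $\CO_v'(0,u)=\Orb(x_u,m_v)\log q_v$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $\nu$ is submersive on $E_vj-\{0\}$. As $u\neq1$, the measure $\mathsf m_u$ has constant density near $0$. So the integral of $\widehat{\mathsf m}_u$ over any large ball equals this density, and its integral over any large sphere is $0$. The function $\delta_v(\mathsf wn(b))$ is constant on large spheres. Hence the integral in \eqref{Ov} is entire, and its value at $s=0$ is the density.

This density is $|u|^{-1}$ times the integral over $t\in E_v^\times$ and over the fibre $\nu(y)=u^{-1}-1$, with the Leray measure. The fibre is empty if $B_{u,v}\not\simeq\BB_v$. Otherwise it is parametrized by $y=t_2^{-1}y_ut_2$ with $t_2\in E_v^\times/F_v^\times$, and on it $(t\Phi_v)(1+y,u)=f_{\Phi_v}(t^{-1}t_2^{-1}x_ut_2)$.

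It remains to see that the Leray measure is $L(1,\eta_v)^{-1}dt_2$. Dividing by $y_u$, we reduce to the fibre $\nu=1$ in $E_v$, parametrized by $\bar t_2/t_2$. Both measures are invariant, so we compare them on the tangent space at $1$. Take a basis $1,\vartheta$ of $E_v$ with $\tr\vartheta=1$. The tangent map sends $\vartheta$ to $1-2\vartheta$, and the bases $(1-2\vartheta,\vartheta)$ and $(1,\vartheta)$ have the same covolume. So the two measures differ only by the normalizing factor $\zeta_{E_v}(1)/\zeta_v(1)=L(1,\eta_v)$.

(2) Here $\Phi_v$ has compact support in the regular set. So $(t\Phi_v)(1+y,u)$ is compactly supported in $(t,y,u)\in E_v^\times\times E_v^\times j\times F_v^\times$. By submersivity, $\mathsf m_u$ has a density which is locally constant and compactly supported in $(u,\xi)\in F_v^\times\times F_v$. Hence all $\widehat{\mathsf m}_u$ are supported in one ball. For small $\tau_v$ we have $\delta_v(\mathsf wn(b))=\max(1,\tau_v|b|)^{-1}=1$ on this ball. The integral in \eqref{Ov} is then the density at $0$, for every $s$. This is $0$ if the fibre is empty. It is also $0$ if $u=1$, since the fibre is then $\{0\}$, near which the integrand vanishes.

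(3) The integrand restricts $t$ by $t^{-1}\in O_{E_v}$ and $|\nu(t)u|=1$. Let $c(u)$ be the integral of $\Omega_v$ over this set; it is $1$ if $u$ is a unit. For $|b|=q_v^n\ge1$ we have the Gauss sum $\int_{O_{E_v}j}\psi(b\nu(y))\,dy=(\eta_v(\varpi_v)/q_v)^n$. Replacing $y$ by $ty$, we find
\[
|u|\,\widehat{\mathsf m}_u(b)=c(u)\,\psi(b(u-1))\,(\eta_v(\varpi_v)/q_v)^n,\qquad\text{where }q_v^n=\max(1,|b|).
\]
Integrating sphere by sphere gives
\[
\CO_v(s,u)=c(u)\sum_{n=0}^{v(1-u)}\big(\eta_v(\varpi_v)q_v^{-s}\big)^n .
\]
This proves the first claim. If $B_{u,v}\not\simeq\BB_v$, then $v$ is inert and $l=v(\nu(y_u))$ is odd. If $l<0$, then $v(u)=-l$ is odd, and both $c(u)$ and $\Orb(x_u,m_v)$ vanish. If $l>0$, then $v(u)=0$ and $v(1-u)=l$. Both sides then equal $\frac{l+1}2\log q_v$.
\end{proof}

\subsection{The orbital side}
For nonsplit $v\notin S$, put
\[
\CI_v(T)=\log q_v\sum_{x\in E^\times\bsl B(v)^\times_\reg/E^\times}\Orb\big(x,\,m_v\otimes(T*f)^v\big).
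\]

\begin{cor}\label{Ogeom}
For every $T\in\BT$, the function $\CO_T(s)$ extends holomorphically to $\Re s>-1$, and
\[
\CO_T'(0)=-\sum_{v\notin S\text{ nonsplit}}\CI_v(T).
\]
\end{cor}
\begin{proof}
Right translation by $h$ replaces $(\Phi,\delta)$ by $(r(h)\Phi,\delta(\cdot\,h))$. So $R(\check T)I$ is a finite linear combination of kernels to which Lemma \ref{orbdec} applies. Consider one of them, and apply Proposition \ref{orbs}.

The term $u=1$ is zero. For $u\neq1$, almost all factors are $1$. The algebras $B_u$ and $\BB$ differ at an odd number of places, all nonsplit, and the factor at each such place vanishes at $s=0$. So $u$ contributes to the derivative only if $B_u=B(v)$ for some nonsplit $v$. If $v\in S$, the term vanishes identically. If $v\notin S$, its derivative is $\Orb(x_u,m_v\otimes f^v_{r(h)\Phi})\log q_v$. Now take the linear combination over $h$, and use Lemma \ref{eichler}.
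\end{proof}

\section{Decomposition of the height distribution}\label{s7}

\subsection{N\'eron pairings and discs}\label{neron}
We recall N\'eron's theory from \cite[Chapter 11]{Lan} and \cite{Gro2}. On a smooth projective curve over $\BC_v$, there is a symmetric bilinear pairing $(Y,Y')_v$ of divisors that have disjoint supports and degree zero on each component. It has the following properties.
\begin{itemize}
\item For a rational function $h$, we have $(\mathrm{div}\,h,Y')_v=-\log|h(Y')|$.
\item The function $x\mapsto(Y,x-x_0)_v$ is continuous outside the support of $Y$.
\item If the curve has a smooth proper model, then $(Y,Y')_v$ is $\log q_v$ times the intersection number of the closures, computed with $v(\varpi_v)=1$.
\end{itemize}
For divisors on $M_U$ defined over a finite separable extension $L/F$,
\[
\pair{Y,Y'}_\NT=-\sum_v\frac1{[L:F]}\sum_{\iota:L\to\BC_v}(\iota Y,\iota Y')_v .
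\]

\begin{lem}\label{disc}
Suppose that the curve and the points of $Y$ are defined over a finite extension $L$ of $F_v$. Let $\varrho$ be an analytic map from a closed disc to the curve, whose image avoids the support of $Y$. Then $(Y,\varrho(z)-\varrho(z'))_v=0$ for all $z,z'$ in the disc.
\end{lem}
\begin{proof}
We may assume that the curve is connected, of genus $\mathsf g$, that $Y$ has integer coefficients, and that $\varrho$ is not constant. Put $Y'=\varrho(z)-\varrho(z')$. After enlarging $L$, choose distinct $L$-points $Q_1,\dots,Q_{\mathsf g}$, different from $\varrho(z)$ and $\varrho(z')$, whose sum is nonspecial. The Abel--Jacobi map is then \'etale at $(Q_i)$. The group of $L$-points of the Jacobian is profinite, so the class of $n!\,Y$ tends to $0$. Hence for large $n$,
\[
n!\,Y=\mathrm{div}\,h_n+\sum_i(Q_{i,n}-Q_i),\qquad\text{with }Q_{i,n}\to Q_i .
\]
The pairing of the last sum with $Y'$ tends to $0$, by continuity.

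The meromorphic function $h_n\circ\varrho$ has divisor $\sum_i\varrho^*(Q_i-Q_{i,n})$. A unit on a closed disc has constant absolute value. So by Weierstrass preparation, $\log|h_n(Y')|$ is a sum of terms $\pm\log|(z-c)/(z'-c)|$, one for each zero or pole $c$. These points $c$ stay away from $z$ and $z'$, by continuity of $\varrho$.

Their number is bounded. To see this, take a nonconstant rational function $\xi$ on the curve, regular at the $Q_i$, and write $\xi\circ\varrho=F_1/F_2$ with $F_1,F_2$ analytic. For $Q$ near $Q_i$ we have $\varrho^*Q\le\mathrm{div}(F_1-\xi(Q)F_2)$. The number of zeros of a nonzero element of the Tate algebra does not change under a small perturbation.

Thus $n!\,(Y,Y')_v$ is bounded, and so $(Y,Y')_v=0$.
\end{proof}

Let $v_0\in S$ be a nonsplit place other than $\infty$. The points $[g]$ that occur in $Z_T$ have $g_{v_0}U_{v_0}$ regular, while those in $Z'$ have $g_{v_0}\in E_{v_0}^\times$. So Lemma \ref{CMs}(1) gives:
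\begin{equation}\label{apart}
\text{at a split place, no point occurring in $Z_T$ has the same reduction as one occurring in $Z'$.}
\end{equation}
In particular the two divisors have disjoint supports.

By Lemma \ref{recip}, $\Gal(F^\sep/E)$ acts on $Z_T$ and $Z'$ by inverse characters. So $(\iota Z_T,\iota Z')_v$ depends only on $\iota|_E$. For nonsplit $v$ it is therefore independent of $\iota$. We then fix one $\iota$ and write $(Z_T,Z')_v$.

\subsection{Split places}

\begin{prop}\label{split}
If $v$ is split, then $(\iota Z_T,\iota Z')_v=0$ for all $\iota$ and $T$.
\end{prop}
\begin{proof}
If $v\notin S$, the closures in the smooth proper model are disjoint, by \eqref{apart}. Let $v\in S$. By \eqref{diff}, one of the two divisors is a combination of differences $[ng]-[g]$ with $n\in N_\iota$. By Lemma \ref{CMs}(2) and \eqref{apart}, each such pair of points lies on a disc that avoids the other divisor. Apply Lemma \ref{disc}.
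\end{proof}

\subsection{Good nonsplit places}\label{goodsec}

\begin{prop}\label{good}
If $v\notin S$ is nonsplit, then $4c_FL(1,\eta)^2(Z_T,Z')_v=\CI_v(T)$ for all $T$.
\end{prop}
\begin{proof}
Let $B=B(v)$, and use Lemma \ref{CMns}. The space $\CR/K_v$ is a union of Lubin--Tate discs indexed by $\BZ$, and $b\in B_v^\times$ shifts the index by $v(\nu(b))$. By (R2), Theorem \ref{unif} identifies these discs with supersingular residue discs of the smooth model.

The image of $z_0$ in $\CR/K_v$ is fixed by $O_{E_v}^\times$, so it is a canonical lifting. By Gross \cite[Proposition 3.3]{Gro1}, its endomorphism ring modulo $\varpi_v^n$ is $O_{E_v}+\varpi_v^{n-1}O_{B_v}$. A unit $b$ of $O_{B_v}$ lies in this ring exactly when $bz_0\equiv z_0$ modulo $\varpi_v^n$. Hence the intersection number of $z_0$ and $bz_0$ is $m_v(b)$.

If $g_v\in E_v^\times$, then $[g]=(g_vz_0,g^v)$. So two distinct points $[g],[g']$ of this kind have intersection number
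\[
\sum_{\gamma\in B^\times\pZ}(m_v\otimes1_{U^v})(g^{-1}\gamma g').
\]
Summing over the points of the two divisors gives
\[
(Z_T,Z')_v=\frac{\log q_v}{\vol(C)^2}\int_{C\times C}\ \sum_{\gamma\in B^\times\pZ}\big(m_v\otimes(T*f)^v\big)(t_1^{-1}\gamma t_2)\,\Omega(t_1/t_2)\,dt_1\,dt_2 .
\]
Only regular $\gamma$ contribute, by Definition \ref{datum}(b). The stabilizer of a regular element in $(E^\times\pZ)^2$ is the diagonal $F^\times\pZ$. Unfolding therefore gives $c_F\vol(C)^{-2}\CI_v(T)$. Now use \eqref{tam}.
\end{proof}

\subsection{Bad nonsplit places}

\begin{prop}\label{bad}
Let $v\in S$ be nonsplit. There is $T_v\in\BT$ with $\lambda_\pi(T_v)=1$ such that $(Z_T,Z')_v=0$ for all $T\in T_v\BT$.
\end{prop}
\begin{proof}
Let $B=B(v)$, and use Lemma \ref{CMns}. Choose a base point outside the support of $Z'$ on each component. This gives a function $\mathsf G$ on the complement of that support, such that $(x-x',Z')_v=\mathsf G(x)-\mathsf G(x')$ for $x,x'$ on the same component.

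Every point of $(\CR\times\BG^v)/U$ above the support of $Z'$ has its first coordinate in $B_v^\times z_0$. By (T1) this orbit is closed in $\CR/U_v$. By Lemma \ref{CMns} it does not contain $z_0g_v$, where $g_v$ is as in Definition \ref{datum}(b). So some closed disc $\Delta\subset\CR/U_v$ around $z_0g_v$ avoids the orbit, and so do all its translates by $B_v^\times$. By continuity, some compact open subgroup $U'_v\subset B_v^\times$ satisfies $U'_vz_0g_v\subset\Delta$.

For $h\in B^\times(\BA)$, put
\[
\Xi(h)=\sum_g\mu(g)\,\mathsf G\big((h_vz_0g_v,\;h^vg^v)\big).
\]
This function is left invariant under $B^\times\pZ$. It is right invariant under a compact open subgroup of $B^\times(\BA^v)$ that contains $K^S$. Apply Lemma \ref{disc} to the map $z\mapsto(h_vz,h^vg^v)$ on $\Delta$. It shows that $\Xi$ is also right $U'_v$-invariant.

So Lemma \ref{proj} applies to $\Xi$; let $T_v$ be the operator that it provides. Since $tz_0=z_0t$ for $t\in E_v^\times$, we have
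\[
(Z_T,Z')_v=\fint_C(R(T)\Xi)(t)\,\Omega(t)\,dt .
\]
For $T\in T_v\BT$, this is a toric period on the representations of $B^\times(\BA)$ that correspond to the elements of $\Pi$. These elements satisfy \eqref{dist}, and $B_v\not\simeq\BB_v$. By Theorem \ref{TS} at the place $v$, the period is zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s8}

By \ref{red} and \eqref{mult}, it remains to show that $h_\pi=\CL$. Take a test datum with $\alpha_\pi(f)\neq0$. Let $T\in\BT$ be the product of the following elements, on each of which $\lambda_\pi$ takes the value $1$.
\begin{enumerate}
\item An element that kills $\pi'^U$ for all $\pi'\in\CA-\Pi$. It exists by Lemma \ref{rigid}.
\item An element $T'$ such that $R(\check T')I(s)$ lies in the sum of $\tilde\sigma$ and $\tilde\sigma\otimes\eta$. It exists by Lemma \ref{proj}, applied to $\tilde\pi$ and $G$, since the level of $I(s)$ does not depend on $s$.
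\item The elements $T_v$ of Proposition \ref{bad}, for the nonsplit $v\in S$.
\end{enumerate}
Propositions \ref{split}, \ref{good} and \ref{bad}, together with Corollary \ref{Ogeom}, give
\[
H(T)=-\sum_{v\notin S\text{ nonsplit}}\CI_v(T)=\CO_T'(0).
\]
This is \eqref{key}. By Propositions \ref{Hspec} and \ref{Ospec}, it says that
\[
\sum_{\pi'\in\Pi}(h_{\pi'}-\CL)\,\alpha_{\pi'}(f)=0 .
\]
If $\Pi=\{\pi\}$, then $h_\pi=\CL$. Otherwise Lemma \ref{choice} provides test data of both signs. By \eqref{sign}, we get the two equations
\[
(h_\pi-\CL)\pm(h_{\pi\otimes\eta}-\CL)=0,
\]
and again $h_\pi=\CL$. This proves Theorem \ref{complex}, and hence Theorem \ref{main}. \qed

\end{document}
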